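# The exceptional sets of slice regular functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which sets are the complement of the image of a nonconstant entire slice regular function, over the quaternions and over the octonions. We also determine exactly which sets occur as the Picard exceptional set at an isolated essential singularity. The main analytic tool is a second main theorem for four affinely independent quaternionic targets (eight octonionic ones). It has truncation level one, an absolute constant, and no nondegeneracy hypothesis.

## 1. Introduction

Let $\mathbb A$ be the quaternions $\mathbb H$ or the octonions $\mathbb O$, identified with Euclidean $\mathbb R^n$, where $n=4$ or $8$. An *entire slice regular function* is an everywhere convergent series $f(q)=\sum_{k\ge0}q^ka_k$ with $a_k\in\mathbb A$. Its *omitted set* is
$$E(f)=\mathbb A\setminus f(\mathbb A).$$

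A function is *slice regular near $\infty$* if it is given for $|q|>R$ by a convergent series $\sum_{k\in\mathbb Z}q^ka_k$. It has an *essential singularity* if $a_k\neq0$ for infinitely many $k>0$. Its *Picard set* is
$$P(f)=\{c\in\mathbb A:\ f(q)\ne c\text{ for all sufficiently large }|q|\}.$$
This set contains every value that is taken only finitely often. An isolated singularity at a real point $x_0$ is moved to $\infty$ by passing to $f(x_0+q^{-1})$.

### Known results

Bisi and Winkelmann [1] proved that a nonconstant entire slice regular function on $\mathbb H$ cannot omit five affinely independent values, and that every affine 2-plane is an omitted set. They also proved that the values taken finitely often near an essential singularity lie in a hyperplane, and they stated the hyperplane bound for $E(f)$ over $\mathbb O$.

Ren and Zhao [2] settled the question left open in [1]: a nonconstant entire slice regular function on $\mathbb H$ cannot omit four affinely independent values. Thus $E(f)$ is contained in a 2-plane. To our knowledge this is the best previous result. It does not say which subsets of a plane occur.

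Hu and Luan [3] derived a quaternionic second main theorem from Cartan's theorem. Its coefficient is explicit. For a general $f$ it needs at least seven targets, one of which may be $\infty$, and it truncates multiplicities at level five.

### New results

Lines and planes are real affine subspaces of dimension 1 and 2, and circles are round. An *inversion with centre $o$* is a map $x\mapsto o+\rho^2(x-o)/|x-o|^2$ with $\rho>0$.

**Theorem A (exact little Picard theorem).** *A subset of $\mathbb H$ equals $E(f)$ for some nonconstant entire slice regular $f$ if and only if it is one of the following:*

- **(a)** *a set of at most three points;*
- **(b)** *the vertex set of an isosceles trapezoid, that is, four distinct points $a,\sigma a,b,\sigma b$, not all collinear, where $\sigma$ is a reflection in a hyperplane;*
- **(c)** *a set $\{o,a,\sigma a,b,\sigma b\}$, where $o,a,b$ are not collinear and $\sigma$ is an inversion with centre $o$, which may fix $a$ or $b$;*
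- **(d)** *a line, a circle, or a line together with one point;*
- **(e)** *a line together with a disjoint coplanar circle;*
- **(f)** *a plane.*

For example, if $f$ omits four collinear points, it omits their whole line. If a nonconstant $f$ omits six points, no three collinear and no four concyclic, then its image is exactly the complement of a plane.

**Theorem B (exact great Picard theorem).** *A subset of $\mathbb H$ equals $P(f)$ for some $f$ that is slice regular near $\infty$ with an essential singularity if and only if it is one of the sets (a)–(f), or*

- **(g)** *a line together with two points of an open half-plane bounded by it;*
- **(h)** *a circle together with one exterior point of its plane.*

Both theorems follow from a classification that also covers $\mathbb O$. Let $V$ be the real vector space of polynomials
$$p(X)=\alpha\,X\cdot X-2\,b\cdot X+\gamma\qquad(\alpha,\gamma\in\mathbb R,\ b\in\mathbb R^n).$$
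Equip it with the quadratic form $\langle p,p\rangle=b\cdot b-\alpha\gamma$, of signature $(n+1,1)$. Put $p_c=(X-c)\cdot(X-c)$ for $c\in\mathbb A$, and $p_\infty=1$.

A *configuration* consists of subspaces $K,W_1,\dots,W_m$ of $V$, with $K\subsetneq W_j$ for every $j$, that satisfy the following conditions. Here $W=W_1+\dots+W_m$.

- **(C1)** $K$ is positive definite ($K=0$ is allowed), and $1\in W_1$.
- **(C2)** $W/K=\bigoplus_j W_j/K$.
- **(C3)** $\dim W\le n$.

The configuration is *thin* if $\dim W_j/K=1$ for all $j$. Its *support* is $\{c\in\mathbb A: p_c\in W_1\cup\dots\cup W_m\}$.

**Theorem C.** *Let $\mathbb A=\mathbb H$ or $\mathbb O$. The omitted sets of nonconstant entire slice regular functions are exactly the supports of thin configurations. The Picard sets at essential singularities are exactly the supports of configurations.*

**Corollary D.** *All these sets lie in affine subspaces of dimension $n-2$, and every such subspace is an omitted set. The finite ones have at most $2n-3$ points, that is, $5$ for $\mathbb H$ and $13$ for $\mathbb O$. This bound is attained.*

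Our last result is a quantitative form of the four-point theorem. Let $F(z)=\sum z^ka_k\in\mathbb C^n$ be the *stem function* of $f$, and let $\mathbb S=\{I\in\mathbb A:I^2=-1\}$. For a slice regular function $a$, possibly constant, put
$$T(r,f)=\frac1{2\pi}\int_0^{2\pi}\log^+\|F(re^{i\theta})\|\,d\theta,\qquad \overline N(r,a)=\sum_z\log\frac r{|z|}.$$
Here $r_0>R$ is fixed, and the sum runs, without multiplicities, over those $z=x+iy$ with $r_0\le|z|\le r$ for which $f(q)=a(q)$ has a solution $q\in x+y\mathbb S$.

**Theorem E (second main theorem).** *There is an absolute constant $C$ with the following property. Let $f,a_1,\dots,a_n$ be slice regular for $|q|>R$. Assume that $f$ has an essential singularity, that $T(r,a_j)=o(T(r,f))$, and that $a_1(x),\dots,a_n(x)$ are affinely independent for some real $x$. Then*
$$T(r,f)\le C\sum_{j=1}^n\overline N(r,a_j)$$
*for all $r\geq r_0$ outside a set of finite measure.*

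In particular, even the values $c$ with $\overline N(r,c)=o(T(r,f))$ lie in an affine subspace of dimension $n-2$. By Corollary D, the number of targets cannot be lowered and affine independence cannot be dropped. Our proof does not give a numerical value for $C$.

### Sources of the method

The functions $Q_c$ below, and the use of positivity on extreme Laurent coefficients, come from [1]. The reduction of the four-point problem to a square root comes from [2]. The linear span of the $Q_c$ is used in [3].

Lemmas 4 and 5 adapt the greatest common divisor method of Corvaja–Zannier [4], Levin–Wang [5] and Guo–Sun–Wang [6], together with Steinmetz's device for moving coefficients [7]. Related defect relations for algebraically nondegenerate curves in projective space appear in [8, 9]. We prove the versions we need, using only one-variable Nevanlinna theory.

## 2. Preliminaries

The product $X\cdot Y=\sum X_\nu Y_\nu$ is always bilinear. Write $g^*(z)=\overline{g(\bar z)}$, and call $g$ *real* if $g^*=g$. Let $\Omega$ be $\mathbb C$ or $\{|z|>R\}$. Stem functions are exactly the real holomorphic maps $F:\Omega\to\mathbb C^n$, and
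$$f(x+yI)=\operatorname{Re}F(x+iy)+I\operatorname{Im}F(x+iy)\qquad(I\in\mathbb S),$$
with real and imaginary parts taken componentwise. Put $Q_c=(F-c)\cdot(F-c)$.

**Lemma 1** (cf. [1, Proposition 2.2]). *The function $f$ takes the value $c$ on $x+y\mathbb S$ if and only if $Q_c(x+iy)=0$.*

*Proof.* Write $F(x+iy)-c=a+ib$ with $a,b\in\mathbb R^n$. Then $Q_c(x+iy)=|a|^2-|b|^2+2i\,a\cdot b$. If $b=0$, both conditions say that $a=0$. Otherwise, right multiplication by $b$ is a linear similarity of ratio $|b|$ that sends $1$ to $b$. So $\{Ib:I\in\mathbb S\}$ is the set of vectors of length $|b|$ orthogonal to $b$, and the claim follows. ∎

Let $\mathcal M$ be the field of germs of meromorphic functions on punctured neighbourhoods of $\infty$. Let $\mathcal M_0$ be the subfield of germs that are meromorphic at $\infty$. A *unit* is a germ without zeros or poles for large $|z|$.

For $g\in\mathcal M$ we use the usual Nevanlinna functions $m(r,g)$, $N(r,g)$ and $T(r,g)$, counting only points outside a large disc. They are well defined up to $O(\log r)$, and they have the following properties.

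- **(N1)** If $\Phi$ is a polynomial of degree at most $d$ with coefficients $b_\alpha\in\mathcal M$, then
$$T(r,\Phi(g_1,\dots,g_s))\le d\sum_j T(r,g_j)+\sum_\alpha T(r,b_\alpha)+O(\log r).$$
- **(N2)** $T(r,g^l)=|l|\,T(r,g)+O(\log r)$ for $g\neq0$ and $l\in\mathbb Z$.
- **(N3)** $T(r,g)=O(\log r)$ if $g\in\mathcal M_0$, and $T(r,g)/\log r\to\infty$ otherwise.
- **(N4)** For $g\ne0$, we have $m(r,g'/g)=O(\log r+\log^+T(r,g))$ outside a set of finite measure.

For functions meromorphic on $\mathbb C$ these facts are classical [10, Chapters 1–2]. They extend to $\mathcal M$ because every nonzero germ is the product of a function meromorphic on $\mathbb C$ and an element of $\mathcal M_0$. To see this, divide out the zeros and poles by Weierstrass products, write the quotient as $z^le^{\psi}$, and split the Laurent series of $\psi$.

## 3. A field of small functions

We use ultrafilters to handle exceptional sets of radii and to obtain a uniform constant.

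### 3.1. The construction

Let $\mathcal F$ be either $\mathcal M$ or its subfield of real germs. Suppose that for each $k\in\mathbb N$ we are given a function $\tau_k(r)$ with $\tau_k(r)/\log r\to\infty$, and a set $D_k\subset[2,\infty)$ of infinite measure.

Choose an ultrafilter $\omega_k$ on $[2,\infty)$ that contains $D_k$ and the complement of every set of finite measure. Choose a free ultrafilter $\omega$ on $\mathbb N$. For nonnegative functions $\beta_k$, defined for large $r$, put
$$\operatorname{Lim}\beta_k=\lim_{k\to\omega}\ \lim_{r\to\omega_k}\frac{\beta_k(r)}{\tau_k(r)}\in[0,\infty].$$
This operation is additive and monotone. It ignores terms $O(\log r)$, even when the implied constant depends on $k$.

The ultrapower $\mathcal F^{\mathbb N}/\omega$ consists of sequences $g=(g_k)$, two of which are identified if they agree for $\omega$-almost all $k$. It is a differential field. Define
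$$h(g)=\operatorname{Lim}T(r,g_k),\qquad L=\{g:h(g)<\infty\},\qquad \Bbbk=\{g:h(g)=0\}.$$
By (N1) and (N2), $\Bbbk\subset L$ are fields. The field of constants $\mathcal C=\{g:g'=0\}$ is contained in $\Bbbk$.

For a sequence $Z=(Z_k)$ of sets that are locally finite for large $|z|$, let $\nu(Z)$ be the $\operatorname{Lim}$ of their counting functions, each point being counted once. Call $Z$ *negligible* if $\nu(Z)=0$. Statements about zeros and poles of elements of $L$ refer to their representatives, for $\omega$-almost all $k$ and for $|z|$ large depending on $k$.

Let $g\in L^\times$. There is a number $B$ such that, for $\omega$-almost all $k$, we have $T(r,g_k)\le B\tau_k(r)$ for $\omega_k$-almost all $r$. So (N4) gives $\operatorname{Lim}m(r,g_k'/g_k)=0$, and hence
$$h(g'/g)=\nu(\text{zeros and poles of }g)\le 2h(g).\tag{1}$$
It follows that $L$ and $\Bbbk$ are closed under differentiation. Put
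$$\Gamma=\{g\in L^\times:\ g'/g\in\Bbbk\}.$$
By (1), $\Gamma$ is the group of elements of $L^\times$ whose zeros and poles are negligible, and it contains $\Bbbk^\times$. By (N2), the quotient $\Gamma/\Bbbk^\times$ is torsion-free. Let $\mathcal R\subset L$ be the ring of finite sums of elements of $\Gamma$.

### 3.2. Linear independence

**Lemma 2.** *Elements $\gamma_1,\dots,\gamma_m\in\Gamma$ in distinct cosets of $\Bbbk^\times$ are linearly independent over $\Bbbk$. If a $\Bbbk$-linear combination of them lies in $\Gamma$, then exactly one coefficient is nonzero.*

*Proof.* Take a shortest nontrivial relation and absorb its coefficients, so that $\gamma_1+\dots+\gamma_m=0$ with $m\ge2$. Differentiation gives the shorter relation
$$\sum_{j\ge2}\left(\frac{\gamma_j'}{\gamma_j}-\frac{\gamma_1'}{\gamma_1}\right)\gamma_j=0,$$
which must be trivial. Hence $\gamma_2/\gamma_1\in\mathcal C\subset\Bbbk$, a contradiction.

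If $\gamma=\sum b_j\gamma_j\in\Gamma$, then independence forces $\gamma$ into the coset of some $\gamma_j$. It then forces the other coefficients to vanish. ∎

This contains the following classical form of Borel's theorem.

**Corollary 3.** *Units that are pairwise nonproportional over $\mathcal M_0$ are linearly independent over $\mathcal M_0$. If an $\mathcal M_0$-linear combination of them is a unit, then exactly one coefficient is nonzero.*

*Proof.* A shortest relation can be written as $1+u_2+\dots+u_m=0$, with units $u_j\notin\mathcal M_0$. Take $\mathcal F=\mathcal M$, $\tau_k=\sum_jT(r,u_j)$ and $D_k=[2,\infty)$, and regard germs as constant sequences. Then each $u_j$ lies in $\Gamma$.

By Lemma 2, the subsum over the coset of $1$ vanishes. By minimality, it is the whole sum. So every $h(u_j)$ is zero, whereas $\sum h(u_j)=1$. The second assertion follows as in Lemma 2. ∎

Call $t=(t_1,\dots,t_s)\in\Gamma^s$ *independent* if the classes of the $t_j$ in $\Gamma/\Bbbk^\times$ are multiplicatively independent. By Lemma 2, the $t_j$ are then algebraically independent over $\Bbbk$. Moreover, the only Laurent polynomials in $t$ that lie in $\Gamma$ are the *monomials* $bt^\alpha$ with $b\in\Bbbk^\times$.

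Since $\Gamma/\Bbbk^\times$ is torsion-free, every finite subset of $\mathcal R$ lies in $\Bbbk[t_1^{\pm1},\dots,t_s^{\pm1}]$ for some independent $t$. Note also that
$$(\Bbbk\, t^\alpha)'\subset\Bbbk\, t^\alpha.\tag{2}$$

### 3.3. Common zeros and square roots

**Lemma 4.** *Let $t$ be independent, and let $G_1,G_2\in\Bbbk[t]$ be nonzero coprime polynomials. Then the set $Z$ of common zeros of $G_1$ and $G_2$, regarded as elements of $L$, is negligible.*

*Proof.* We may assume that the degrees $d_1,d_2$ of $G_1,G_2$ are positive. Let $d$ be a large integer. The implied constants below do not depend on $d$.

The polynomials of degree at most $d$ form a $\Bbbk$-space of dimension $v(d)=\binom{d+s}{s}$. Consider the subspace spanned by the products $t^\alpha G_1$ and $t^\alpha G_2$ of degree at most $d$, where $\alpha\in\mathbb Z_{\ge0}^s$. By coprimality its dimension is
$$\ell=v(d-d_1)+v(d-d_2)-v(d-d_1-d_2).$$
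Thus $v(d)-\ell$ is a second difference of the polynomial $v$, and $v(d)/\ell=1+O(d^{-2})$. Choose a basis $\phi_1,\dots,\phi_\ell$ of the subspace from among these products.

Let $U_p\subset\Bbbk$ be the $\mathcal C$-span of all products of at most $p$ coefficients of $G_1$ and $G_2$. Its dimension grows at most polynomially in $p$. We can therefore fix $p$ with $\dim U_{p+1}\le(1+d^{-2})\dim U_p$. Consider the $\mathcal C$-spaces
$$\mathcal X=\bigoplus_{j=1}^{\ell}U_p\phi_j\ \subset\ \mathcal Y=\bigoplus_{|\alpha|\le d}U_{p+1}t^\alpha.$$
Their dimensions $\xi=\ell\dim U_p$ and $\eta=v(d)\dim U_{p+1}$ satisfy
$$(\eta-\xi)/\xi=O(d^{-2}).\tag{3}$$

Choose a basis $\psi_1,\dots,\psi_\xi$ of $\mathcal X$ consisting of elements $u\phi_j$ with $u\in U_p$. Choose a basis of $\mathcal Y$ consisting of monomials $b_jt^{\alpha_j}$, $1\le j\le\eta$. The Wronskian $\operatorname{Wr}(\psi_1,\dots,\psi_\xi)$ is nonzero, because the $\psi_j$ are linearly independent over the constants.

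By multilinearity, this Wronskian is a $\mathcal C$-linear combination of the Wronskians of the families $(b_jt^{\alpha_j})_{j\in J}$ with $|J|=\xi$. By (2), each of these lies in $\Bbbk\prod_{j\in J}t^{\alpha_j}$. Therefore
$$\operatorname{Wr}(\psi_1,\dots,\psi_\xi)=t^{\alpha_1+\dots+\alpha_\eta}\,\Phi,$$
where $\Phi\neq0$ is a polynomial over $\Bbbk$ in $t_1^{-1},\dots,t_s^{-1}$ of degree at most $d(\eta-\xi)$. By (N1) and (N2),
$$h(\Phi)\le d(\eta-\xi)\sum_jh(t_j).\tag{4}$$

Each $\psi_j$ lies in $\Gamma G_1\cup\Gamma G_2$. Hence all the $\psi_j$ vanish at each point $z_0$ of $Z$ outside a negligible set. Apply the identity
$$\operatorname{Wr}(g\chi_1,\dots,g\chi_\xi)=g^\xi\operatorname{Wr}(\chi_1,\dots,\chi_\xi)$$
with $g=z-z_0$. It shows that the Wronskian vanishes at $z_0$ to order at least $\xi$. So does $\Phi$, once we discard the negligible set of zeros and poles of the $t_j$. Consequently
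$$\xi\,\nu(Z)\le h(1/\Phi)=h(\Phi).$$
By (3) and (4), $\nu(Z)=O(1/d)$. Now let $d\to\infty$. ∎

**Lemma 5.** *If $y\in L$ and $y^2\in\mathcal R$, then $y\in\mathcal R$.*

*Proof.* Assume $y\ne0$. For a suitable independent $t$, factor
$$y^2=\gamma D^2G.$$
Here $\gamma$ is a monomial, $D\in\Bbbk[t]$, and $G$ is a product of pairwise nonassociated irreducible polynomials, none of them a monomial. If $G=1$, then the logarithmic derivative of $y/D$ is $\gamma'/(2\gamma)\in\Bbbk$. So $y/D\in\Gamma$ and $y\in\mathcal R$.

Suppose instead that $G$ has an irreducible factor. By (2), differentiation preserves $\Bbbk[t]$ and does not raise degrees. If an irreducible factor $\pi$ of $G$ divided $G'$, it would divide $\pi'$. This would give $\pi'/\pi\in\Bbbk$, so $\pi$ would lie in $\Gamma$ and be a monomial. Hence $G'$ is nonzero and coprime to $G$.

Since $G=\gamma^{-1}(y/D)^2$, every zero of $G$ outside a negligible set has even order, and so is a zero of $G'$. By Lemma 4, the zeros of $G$ are negligible. Its poles are negligible too, because each is a pole of one of its terms. Thus $G\in\Gamma$, so $G$ is a monomial. This is a contradiction. ∎

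## 4. Proof of Theorem E

Suppose that no constant works. Then for every $k$ there are functions $f_k,a_{k,1},\dots,a_{k,n}$ satisfying the hypotheses, and a set $D_k$ of infinite measure on which
$$T(r,f_k)>k\sum_j\overline N(r,a_{k,j}).\tag{5}$$
Apply Section 3 with $\tau_k=T(r,f_k)$ and with $\mathcal F$ the field of **real** germs. Restriction to the real axis shows that
$$v\cdot v\ne0\quad\text{for every nonzero }v\in L^n.\tag{6}$$

The sequences of stem functions define vectors $F\in L^n$ and $A_1,\dots,A_n\in\Bbbk^n$. The components of $F$ satisfy $h(F_1)+\dots+h(F_n)\ge1$, so
$$F\notin\Bbbk^n.\tag{7}$$
Put $u_j=(F-A_j)\cdot(F-A_j)$. This element is nonzero by (6) and (7), and it has no poles. Its zeros are negligible by (5) and Lemma 1, applied to $f_k-a_{k,j}$. Hence $u_j\in\Gamma$.

*Step 1: $F\in\mathcal R^n$.* Let $B_j=A_j-A_1$ for $2\le j\le n$. By affine independence, the Gram matrix of the $B_j$ is invertible over $\Bbbk$. Choose a nonzero $e\in\Bbbk^n$ orthogonal to all the $B_j$. Write
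$$F-A_1=G+ye,$$
with $y\in L$ and with $G$ in the $L$-span of the $B_j$. We have
$$G\cdot B_j=\tfrac12(u_1-u_j+B_j\cdot B_j)\in\mathcal R,$$
and so $G\in\mathcal R^n$. It follows that
$$y^2=\frac{u_1-G\cdot G}{e\cdot e}\in\mathcal R.$$
Lemma 5 gives $y\in\mathcal R$, and therefore $F\in\mathcal R^n$.

*Step 2: positivity.* Choose an independent $t$ such that the components of $F$ are Laurent polynomials in $t$. For a fixed $j$, write $F-A_j=\sum_\alpha v_\alpha t^\alpha$ with $v_\alpha\in\Bbbk^n$. Let $\alpha_+$ and $\alpha_-$ be the lexicographically largest and smallest exponents that occur.

The coefficient of $t^{2\alpha_\pm}$ in $u_j$ is $v_{\alpha_\pm}\cdot v_{\alpha_\pm}$, which is nonzero by (6). Since $u_j\in\Gamma$ is a monomial, $\alpha_+=\alpha_-$. So each $F-A_j$ has a single term.

Write $F-A_1=vt^\alpha$. By (7), $v\ne0$ and $\alpha\ne0$. But then $F-A_2=vt^\alpha-B_2$ has two terms, a contradiction. ∎

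## 5. Proof of Theorem C

### 5.1. The geometry of $V$

The space $V$ is the classical light-cone model of Möbius geometry on $\widehat{\mathbb A}=\mathbb A\cup\{\infty\}$; see [11, Chapter 1]. Direct computation gives
$$\langle p,p_c\rangle=-\tfrac12p(c)\quad(c\in\mathbb A),\qquad \langle p,1\rangle=-\tfrac12\alpha.$$
We use the following standard facts.

- **(M1)** The null vectors are the multiples of the $p_c$, $c\in\widehat{\mathbb A}$, and $\langle p_a,p_b\rangle<0$ for $a\ne b$. A nonzero $p$ with $\langle p,p\rangle\le0$ has at most one zero in $\mathbb A$, as one sees by completing the square.
- **(M2)** The vectors $1,p_{c_1},\dots,p_{c_l}$ are linearly independent if and only if $c_1,\dots,c_l\in\mathbb A$ are affinely independent.
- **(M3)** For a subspace $U$, put $S(U)=\{c\in\widehat{\mathbb A}:p_c\in U\}$. If $S(U)$ has at least two points, then $U$ has signature $(\dim U-1,1)$ and $S(U)$ is a sphere of dimension $\dim U-2$. Every sphere arises in this way. Here a $0$-sphere is a pair of points, and a sphere through $\infty$ is an affine subspace together with $\infty$.
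- **(M4)** If $\langle v,v\rangle>0$, then $\{v=0\}$ is a hyperplane or a hypersphere. If $\sigma$ is the reflection or inversion in it, then $S(\mathbb Rv+\mathbb Rp_c)=\{c,\sigma c\}$ for all $c\in\widehat{\mathbb A}$.

For a stem function $F$, define the real linear map $\Lambda:V\to\mathcal M$ by $\Lambda p=p\circ F$. Thus $\Lambda p_c=Q_c$ and $\Lambda1=1$.

### 5.2. Necessity

Let $f$ have an essential singularity. By Lemma 1, $c\in P(f)$ if and only if $Q_c$ is a unit. Let $W$ be the span of $1$ and the $p_c$ with $c\in P(f)$. By Theorem E and (N3), the set $P(f)$ does not contain $n$ affinely independent points. So $\dim W\le n$ by (M2).

Put $K=W\cap\ker\Lambda$. A polynomial in $K$ vanishes at the infinitely many points $F(x)\in\mathbb A$ with $x$ real and large. By (M1), $K$ is positive definite.

Among the units $1$ and $Q_c$, $c\in P(f)$, choose representatives $u_1=1,u_2,\dots$ of the proportionality classes over $\mathcal M_0$. They are linearly independent over $\mathcal M_0$ by Corollary 3. Since they lie in $\Lambda(W)$, there are finitely many. Put
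$$W_j=\{p\in W:\Lambda p\in\mathcal M_0u_j\}.$$
These spaces contain $K$ properly and they span $W$. The independence of the $u_j$ gives (C2). So they form a configuration, and its support contains $P(f)$.

Conversely, suppose $p_c\in W_j$. Since $p_c$ is null, it is not in $K$. So $Q_c\in\mathcal M_0^\times u_j$ is a unit, and $c\in P(f)$. The support is therefore exactly $P(f)$.

Now let $f$ be entire and nonconstant. If $f$ is a polynomial, every $Q_c$ is a nonconstant polynomial. Then $E(f)=\emptyset$, which is the support of the thin configuration $K=0$, $W_1=\mathbb R1$.

Otherwise $f$ has an essential singularity and $E(f)\subset P(f)$. Two real zero-free entire functions that are proportional over $\mathcal M_0$ are proportional over $\mathbb R$. We may therefore repeat the argument with $E(f)$ in place of $P(f)$ and with
$$W_j=\{p\in W:\Lambda p\in\mathbb Ru_j\}.$$
This gives a thin configuration with support $E(f)$.

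### 5.3. Sufficiency

Fix a configuration with support $\Sigma$. We construct $f$ with an essential singularity and $P(f)=\Sigma$. In the thin case, $f$ will also be entire with $E(f)=\Sigma$.

If $\Sigma=\emptyset$, take $f(q)=\sin q$. Each $Q_c$ is then a quadratic polynomial in $\sin z$, so it has arbitrarily large zeros. From now on assume $\Sigma\ne\emptyset$.

*Step 1: normalization.* For $c\in\Sigma$, the vector $1+p_c\in W$ is negative. Hence $W^\perp$ is positive definite and $V=W\oplus W^\perp$.

If $\dim W<n$, add the space $W_{m+1}=K\oplus\mathbb Re$, where $0\ne e\in W^\perp$. It is positive definite, so the support is unchanged, and thinness is preserved. We may thus assume $\dim W=n$. Let $e_1,e_2$ be an orthonormal basis of $W^\perp$.

The form identifies $W'=W\cap K^\perp$ with the dual of $W/K$. The negative vectors form a nonempty open subset of $W'$. For each $j$, the vectors of $W'$ orthogonal to $W_j$ form a proper subspace. Choose a negative $w_0\in W'$ that is orthogonal to no $W_j$. A negative vector is not orthogonal to any nonzero null vector, so we can scale $w_0$ to get $\langle w_0,1\rangle=1$.

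*Step 2: the component in $W$.* Let $d_j=\dim W_j/K$. Extend $\lambda_{j,0}=\langle w_0,\cdot\rangle|_{W_j}$ to a basis $\lambda_{j,0},\dots,\lambda_{j,d_j-1}$ of the dual of $W_j/K$. We can arrange that $\lambda_{1,l}(1)=0$ for $l\ge1$.

Let $\varepsilon>0$. By (C2), there is a unique $w(z)\in W'\otimes\mathbb C$ such that
$$\langle w(z),p\rangle=e^{(j-1)\varepsilon\sin z}\sum_{l=0}^{d_j-1}\lambda_{j,l}(p)\,z^{-l}\qquad(p\in W_j,\ 1\le j\le m).\tag{8}$$
The map $w$ is real and holomorphic on $\mathbb C\setminus\{0\}$, and it is entire in the thin case. Also $\langle w,1\rangle=1$.

Take $\Omega=\mathbb C$ in the thin case, and $\Omega=\{|z|>R\}$ otherwise. For small $\varepsilon$ and large $R$, the vector $w(z)$ is uniformly close to $w_0$ on $\Omega\cap\mathbb R$. Fix $\varepsilon$ and $R$ so that
$$H=-\langle w,w\rangle>0\quad\text{on }\Omega\cap\mathbb R.$$

*Step 3: factorization of $H$.* Let $g_0$ be an entire function whose zeros, with multiplicities, are those of $H$ in $\Omega\cap\{\operatorname{Im}z>0\}$. Then $H/(g_0g_0^*)$ is real, holomorphic and zero-free on $\Omega$, and it is positive on $\Omega\cap\mathbb R$.

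This quotient has a continuous square root on the simply connected set $\Omega\cap\{\operatorname{Im}z\ge0\}$. The root takes real values on the real axis, so Schwarz reflection extends it to a real holomorphic function on $\Omega$. Multiplying it by $g_0$ gives a holomorphic function $g$ on $\Omega$ with $gg^*=H$.

*Step 4: the component in $W^\perp$.* Choose a real entire function $\varphi$ such that
$$T(r,g)+T(r,g^*)+T(r,e^{\varepsilon\sin z})+\log r=o\big(T(r,e^{i\varphi})\big).\tag{9}$$
One can take $\varphi(z)=\sum_{l\ge1}(z/l)^{k_l}$ with positive integers $k_l$ increasing fast enough. Indeed, $\operatorname{Im}\varphi$ has mean zero on circles about $0$, so the formula for Fourier coefficients gives
$$(r/l)^{k_l}\le\frac1\pi\int_0^{2\pi}|\operatorname{Im}\varphi(re^{i\theta})|\,d\theta=4\,m(r,e^{i\varphi}).$$
Thus $4T(r,e^{i\varphi})\ge2^{k_l}$ for $r\ge 2l$.

Define
$$\Xi=w+\frac{ge^{i\varphi}+g^*e^{-i\varphi}}2\,e_1+\frac{ge^{i\varphi}-g^*e^{-i\varphi}}{2i}\,e_2.$$
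This is a real holomorphic map $\Omega\to V\otimes\mathbb C$. It satisfies $\langle\Xi,\Xi\rangle=-H+gg^*=0$ and $\langle\Xi,1\rangle=1$. These two equations say that
$$\Xi=-2\,(X-F)\cdot(X-F)$$
for a real holomorphic map $F:\Omega\to\mathbb C^n$.

Let $f$ be the slice regular function with stem $F$. Then $\Lambda p=\langle\Xi,p\rangle$ for all $p\in V$. By (9), the germ $\Lambda e_1+i\Lambda e_2=ge^{i\varphi}$ is not in $\mathcal M_0$. So $f$ has an essential singularity.

*Step 5: the exceptional values.* If $c\in\Sigma$, then $p_c\in W_j\setminus K$ for some $j$. By (8), $Q_c$ is a unit, and in the thin case it has no zeros at all. Hence $\Sigma\subset P(f)$, and in the thin case $\Sigma\subset E(f)\subset P(f)$.

It remains to prove $P(f)\subset\Sigma$. Let $c\in P(f)$, and write
$$p_c=v_1+\dots+v_m+\beta_1e_1+\beta_2e_2,\qquad v_j\in W_j,\quad\beta_1,\beta_2\in\mathbb R.$$
With $\beta=(\beta_1-i\beta_2)/2$ we get
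$$Q_c=\sum_{j=1}^m R_j\,e^{(j-1)\varepsilon\sin z}+\beta g\,e^{i\varphi}+\bar\beta g^*e^{-i\varphi}.$$
Here $R_j$ is a polynomial in $1/z$, and it is zero exactly when $v_j\in K$.

Apply Section 3 with $\mathcal F=\mathcal M$, $\tau_k=T(r,e^{i\varphi})$ and $D_k=[2,\infty)$. By (9), the sum over $j$ lies in $\Bbbk$, and so do $g$ and $g^*$. The elements $1,e^{i\varphi},e^{-i\varphi}$ of $\Gamma$ lie in distinct cosets of $\Bbbk^\times$, and the unit $Q_c$ lies in $\Gamma$. Lemma 2 forces $\beta=0$.

Corollary 3 now shows that exactly one $R_j$ is nonzero. For this $j$ we have $p_c\in W_j$, so $c\in\Sigma$. This proves Theorem C. ∎

### 5.4. Proof of Corollary D

The dimension bound follows from (C3) and (M2). Now take any affine subspace of dimension at most $n-2$. Together with $\infty$ it equals $S(W_1)$ for some $W_1$ with $\dim W_1\le n$. Taking for $K$ a positive definite hyperplane of $W_1$ gives a thin configuration with that support.

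Suppose that a support is finite. By (M3), each $S(W_j)$ has at most $\min(2,\dim W_j)$ points. If $K=0$, their union has at most $n$ points. If $K\ne0$, then $m\le n-1$ and the union has at most $2n-2$ points. One of these points is $\infty$, which gives the bound $2n-3$.

For equality, take orthonormal vectors $c_1,\dots,c_{n-2}$ and $K=\mathbb R\,(X\cdot X-2)$. By (M2) and (M4), the spaces $K+\mathbb R1$ and $K+\mathbb Rp_{c_j}$ form a thin configuration with support
$$\{0\}\cup\{c_j,\,2c_j:\ 1\le j\le n-2\}.\qquad∎$$

## 6. Proof of Theorems A and B

Let $n=4$. By Theorem C, it suffices to list the supports of configurations and to decide which are supports of thin ones.

### 6.1. Every support is on the list

Put $S_j=S(W_j)$, and discard those $W_j$ for which $S_j$ is empty. The sets $S_j$ are pairwise disjoint, since $W_i\cap W_j=K$ has no nonzero null vector for $i\neq j$. Their union is the support together with $\infty$.

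**Case 1: some $S_j$ is a 2-sphere.** Then $\dim W_j=4$, so $m=1$ and the support is a plane.

**Case 2: some $S_j$ is a 1-sphere.** Then $\dim W_j=3$, so $m\le2$. If $m=1$, the support is a line.

If $m=2$, then $\dim W=4$ and $S(W)$ is a plane together with $\infty$. The other space $U$ has dimension $\dim K+1\le3$. If $S(U)$ is a point, the support is a circle or a line together with a point. If $S(U)$ is a 1-sphere, the support is of type (e).

The remaining possibility is $S(U)=\{a,b\}$. Then $\dim K=1$ and $\dim W_j/K=2$, so the configuration is not thin. Let $\lambda$ be a linear form on $W$ with kernel $W_j$. The sign of $\lambda(p_c)$ distinguishes the two components of $S(W)\setminus S_j$. The line $K=W_j\cap U$ is spanned by $v=\lambda(p_b)p_a-\lambda(p_a)p_b$, and
$$\langle v,v\rangle=-2\lambda(p_a)\lambda(p_b)\langle p_a,p_b\rangle.\tag{10}$$
By (M1), this is positive exactly when $a$ and $b$ lie in the same component. The support is therefore of type (g) if $\infty\in S_j$, and of type (h) if $\infty\in\{a,b\}$.

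**Case 3: every $S_j$ has one or two points.** If their union has at most four points, the support is of type (a). Suppose that the union has at least five points.

Since $m\le4$, some $S_j$ is a pair, and so $\dim K\le1$. As in Section 5.4, $K=0$ would allow only four points. Hence $K=\mathbb Rv$ for some $v$ with $\langle v,v\rangle>0$.

Now $m\ge3$ and $\sum_j\dim W_j/K\le3$. So $m=3$ and
$$W_1=K+\mathbb R1,\qquad W_2=K+\mathbb Rp_a,\qquad W_3=K+\mathbb Rp_b,\tag{11}$$
where $1,v,p_a,p_b$ are linearly independent. By (M4), the union of the $S_j$ is $\{\infty,\sigma\infty,a,\sigma a,b,\sigma b\}$.

If $\{v=0\}$ is a hyperplane, then $\sigma\infty=\infty$. Linear independence means that $a-b$ is not perpendicular to the hyperplane. This is type (b).

Otherwise $v$ is a multiple of $p_o-\rho^2$, and $\sigma\infty=o$. By (M2), linear independence means that $o,a,b$ are not collinear. This is type (c).

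### 6.2. Every listed set occurs

We give a configuration for each set. The space containing $1$ is always labelled $W_1$.

- *At most three affinely independent points.* Take $K=0$ and the lines $\mathbb R1$ and $\mathbb Rp_c$, with $c$ in the set.
- *Three collinear points $o,a,a'$, in this order.* Take $K=\mathbb R(p_o-\rho^2)$ with $\rho^2=|a-o|\,|a'-o|$, and the spaces $K+\mathbb R1$ and $K+\mathbb Rp_a$.
- *Types (b) and (c).* Use (11), with $v$ defining the fixed hyperplane or hypersphere of $\sigma$.
- *A line or a plane.* See Section 5.4.
- *A circle, or a line and a point off it.* After adding $\infty$, the set is a 1-sphere $S(U)$ together with a point $c\notin S(U)$. The form is positive semidefinite on $p_c^\perp$, and its only null line there is $\mathbb Rp_c$. So $K=U\cap p_c^\perp$ is positive definite of dimension $2$, and $S(K+\mathbb Rp_c)=\{c\}$. Take the spaces $U$ and $K+\mathbb Rp_c$.
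- *Type (e).* After adding $\infty$, the set consists of two disjoint 1-spheres $S(W_1)$ and $S(W_2)$ in a 2-sphere. Then $K=W_1\cap W_2$ has dimension $2$ and no nonzero null vector. Since $V$ has signature $(5,1)$, the space $K$ is positive definite.

All these configurations are thin.

Finally, after adding $\infty$, a set of type (g) or (h) consists of a 1-sphere $S(U)$ and two points $a,b$ on the same side of it in a 2-sphere. Take the spaces $U$ and $\mathbb Rp_a+\mathbb Rp_b$. Their intersection $K$ is positive definite by (10), so they form a configuration with the required support.

Thus the supports of thin configurations are exactly the sets (a)–(f), and the supports of all configurations are exactly the sets (a)–(h). ∎
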